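\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\bC{\mathbb C} \def\bP{\mathbb P} \def\bR{\mathbb R} \def\bB{\mathbb B}
\def\cE{\mathcal E} \def\cF{\mathcal F} \def\cL{\mathcal L}
\def\cN{\mathcal N} \def\cR{\mathcal R} \def\cT{\mathcal T}
\def\CH{\mathbb{C}H}
\def\del{\partial} \def\dbar{\bar\partial}
\def\s{\sigma} \def\w{\omega} \def\e{\varepsilon} \def\tk{\tilde\kappa}
\def\la{\langle} \def\ra{\rangle}
\def\tHom{\mathrm{Hom}} \def\tSym{\mathrm{Sym}} \def\tRic{\mathrm{Ric}}
\def\ttr{\mathrm{tr}\,} \def\trank{\mathrm{rank}\,}
\def\tRe{\mathrm{Re}\,} \def\tIm{\mathrm{Im}\,}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

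\begin{document}
\title[Space-like Einstein submanifolds]{Classification of space-like Einstein submanifolds of indefinite complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $n$-dimensional space-like complex Einstein submanifolds of $\CH^{n+p}_p$, for all $n$ and $p$ and with no completeness hypothesis. In particular, a weight two complex variation of Hodge structure of Calabi--Yau type with Einstein Weil--Petersson metric is locally Hermitian symmetric. This fails in weight three.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}

A Hermitian form $h$ with $p+1$ positive and $n$ negative squares on $V=\bC^{n+p+1}$ determines the \emph{indefinite complex hyperbolic space}
\begin{equation}\label{E:CH}
 \CH^{n+p}_p=\{[v]\in\bP V \mid h(v,v)>0\},\qquad \w=-i\del\dbar\log h(v,v).
\end{equation}
The form $\w$ has signature $(n,p)$. An $n$-dimensional complex submanifold $M$ is \emph{space-like} if $\w$ restricts to a K\"ahler form on $M$; the normal bundle is then negative definite. The problem is to determine the space-like submanifolds on which $\w$ is Einstein.

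\begin{example}\label{eg:hyp}
For $p=1$ the answer is contained in the work of Montiel and Romero on complex Einstein hypersurfaces \cite{MR}: the submanifold is open in a hyperplane or in a standard quadric. See the survey \cite{RS}. In higher codimension there are bounds and gap theorems for the second fundamental form of a complete submanifold \cite{ANS,KPS,Suh}. Loi and Mossa \cite[Corollary 1.6]{LM} proved that the Einstein constant is rational, in any signature, and they remark that a classification of the K\"ahler--Einstein submanifolds of indefinite complex hyperbolic space is missing.
\end{example}

\begin{example}\label{eg:cpt}
The compact dual of the problem is to determine the Einstein submanifolds of projective space with its Fubini--Study metric. This was done in codimension one by Smyth and Chern \cite{Sm,Ch}, and in codimension two by Tsukada \cite{Ts}. Compact surfaces and threefolds were recently settled by Caib\u{a}r and Loi \cite{CL} and by Lee \cite{Lee}. The general case is open.
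\end{example}

The problem is also one of Hodge theory. Space-like submanifolds of \eqref{E:CH} are the same as local complex variations of Hodge structure (VHS) of weight two and Calabi--Yau (CY) type, and $\w$ is the Weil--Petersson form (\S\ref{S:horiz}). The canonical variations of Gross \cite{Gr} and Sheng--Zuo \cite{SZ} over the irreducible bounded symmetric domains of rank two are Einstein examples. We show that the only other examples are built from balls.

\begin{mainthm}[Informal statement of Theorem \ref{T:1}]\label{MT:1}
A connected space-like Einstein submanifold of $\CH^{n+p}_p$ is an open subset of one of the following, in its standard embedding: a ball, the quadratic Veronese image of a ball, a product of two balls of equal dimension, or an irreducible bounded symmetric domain of rank two.
\end{mainthm}

\noindent The statement is local, so every germ extends to a complete homogeneous submanifold. The list is dual to the Einstein part of Nakagawa and Takagi's list of submanifolds of projective space with parallel second fundamental form \cite{NT}.

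The proof has three steps. First, the Einstein equation forces $M$ to be open in a projective variety $X$. As in Hulin's continuation theorem for the definite case \cite{Hu}, the starting point is an identity for the Gauss map. Second, we follow $X$ to a real hypersurface on which $h$ vanishes. The degeneration of $h$ there gives a lower bound for the dimension of the base locus of the second fundamental form. This is a projective invariant, so the bound also holds on $M$. Third, a Bochner formula on $M$ gives the opposite inequality, and equality makes a component of the base locus parallel. We conclude with the Berger--Simons holonomy theorem, in the manner of Mok's proof of the generalized Frankel conjecture \cite{Mok}.

The restriction on the weight is sharp.

\begin{mainthm}[Informal statement of Theorem \ref{T:2}]\label{MT:2}
There is a local complex VHS of weight three and CY type whose Weil--Petersson metric is Einstein and not locally symmetric.
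\end{mainthm}

\begin{remark}
The example shows that Main Theorem \ref{MT:1} does not extend to submanifolds with indefinite normal bundle, and we do not attempt to classify those. Friedman and Laza \cite{FL} obtain Hermitian symmetry for semi-algebraic horizontal subvarieties that are invariant under a large discrete group. No group is assumed here.
\end{remark}

\subsection{Notation}

Hermitian forms are linear in the first variable, and $\perp$ refers to $h$. Tangent vectors are of type $(1,0)$. Given such a vector $a$, we write $\del_a$ and $\dbar_a$ for the derivatives along $a$ and $\bar a$. Thus
\[
 \del_a h(s,t)=h(\del_as,t)+h(s,\dbar_at)
\]
for $V$-valued functions $s,t$. We let $f$ denote a local holomorphic lift to $V\setminus\{0\}$ of a submanifold of $\bP V$, and abbreviate $h(z,w)=h(f(z),f(w))$. Submanifolds are connected and may be immersed. We will often use the fact that a null vector of a semidefinite Hermitian form lies in its radical.

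\section{The second fundamental form}

\subsection{Horizontality}\label{S:horiz}

A local (polarized) complex VHS of weight $w$ on $M$ is a filtration $\cF^w\subset\cdots\subset\cF^0=M\times V$ by holomorphic subbundles with two properties. First, $d\cF^q\subset\cF^{q-1}\otimes\Omega^1_M$. Second, each $\cF^q$ is nondegenerate for a fixed Hermitian form $h$ on $V$, and $(-1)^{w-q}h$ is positive definite on $\cF^q\cap(\cF^{q+1})^\perp$. The VHS is of \emph{CY type} if $\cF^w$ is a line bundle and $TM\to\tHom(\cF^w,\cF^{w-1}/\cF^w)$ is an isomorphism. Its \emph{Weil--Petersson form} is $-i\del\dbar\log h(f,f)$, where $f$ is a frame of $\cF^w$.

Given an $n$-dimensional $M\subset\CH^{n+p}_p$, let $\cL$ be the line bundle spanned by $f$. Let $\cT$ be the bundle spanned by $f$ and its first derivatives, and set $\cN=\cT^\perp$. Then $M$ is space-like if and only if $\cT$ has signature $(1,n)$. In that case $\cN$ is positive definite for $h$, so $\cL\subset\cT\subset M\times V$ is a VHS of weight two and CY type. Every such VHS arises in this way.

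\subsection{Definition}

Let $N=\tHom(\cL,V/\cT)$ be the normal bundle. The \emph{second fundamental form} is the holomorphic section $\s$ of $\tSym^2T^*M\otimes N$ given by
\[
 \s(a,b)(f)=\del_a\del_bf \mod \cT .
\]
It is also the second characteristic form of the VHS; see Robles \cite[\S4]{Ro} for this identification. What matters below is that $\s$ does not depend on $h$. It is defined, and algebraic, on the smooth locus of any projective variety. The same is true of its \emph{base locus}
\[
 B_z=\{y\in T_zM\mid \s(y,y)=0\}.
\]
Once $f$ is chosen we identify $TM$ with $\cT/\cL$ by $a\mapsto\del_af$, and $N$ with $V/\cT$. Then
\begin{equation}\label{E:sig}
 \s(a,s)=\del_as \mod\cT
\end{equation}
for every smooth section $s$ of $\cT$.

Suppose that $M$ is space-like. Give $N\simeq\tHom(\cL,\cN)$ the positive definite metric induced by $h$. We write $\la\,,\ra$ for the metrics on $TM$ and $N$, and $\nabla$ for the Chern connections. Set $A_u=\s(u,\cdot):T_zM\to N_z$. By the Gauss and Ricci equations, or equivalently Griffiths' curvature formula for Hodge bundles, the curvatures $\Theta(u)=\Theta(u,\bar u)$ are
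\begin{equation}\label{E:curv}
\begin{aligned}
 \Theta_T(u)\,x&=-|u|^2x-\la x,u\ra u+A_u^*A_u\,x,\\
 \Theta_N(u)\,\xi&=-|u|^2\xi-A_uA_u^*\,\xi .
\end{aligned}
\end{equation}
Hence $M$ is Einstein if and only if there is a constant $m\ge0$ such that
\begin{equation}\label{E:ein}
 \ttr A_u^*A_u=m|u|^2\quad\hbox{for all } u.
\end{equation}
In this case $\tRic=(m-n-1)\,\w$.

\subsection{Bochner formulas}

Part (a) of the next lemma is the usual Simons-type identity; cf.~\cite{ANS}.

\begin{lemma}\label{L:boch}
Let $M$ be space-like and Einstein.
\begin{itemize}
\item[(a)] We have $m\le(n+1)/2$. If $m=0$ or $m=(n+1)/2$, then $M$ is locally symmetric.
\item[(b)] Suppose that $m>0$ and $0\ne y\in B_z$. Then $\trank A_y\ge m$. If equality holds, then $(\nabla_u\s)(y,y)=0$ for all $u\in T_zM$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{e_j\}$ be a unitary basis of $T_zM$. The tensor $\sum_j\la\s(\cdot,e_j),\s(\cdot,e_j)\ra$ is parallel by \eqref{E:ein}. Apply $\nabla_{\bar u}\nabla_u$ to it. Since $\s$ is holomorphic, we have $\nabla_{\bar u}\nabla_u\s=-\Theta(u)\s$, and so
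\begin{equation}\label{E:boch}
 \sum_j|(\nabla_u\s)(x,e_j)|^2=\sum_j\la(\Theta(u)\s)(x,e_j),\s(x,e_j)\ra .
\end{equation}

(a) Let $S=\sum_jA_{e_j}A_{e_j}^*$. This operator has trace $mn$ and rank at most $n(n+1)/2$. By \eqref{E:curv}, we have $\sum_j\Theta_T(e_j)=m-n-1$ and $\sum_j\Theta_N(e_j)=-n-S$. Summing \eqref{E:boch} over $u,x\in\{e_j\}$ gives
\[
 |\nabla\s|^2=(n+2-2m)mn-\ttr S^2\le mn(n+2)\Big(1-\frac{2m}{n+1}\Big).
\]
This proves the bound. In the two extreme cases $\nabla\s=0$, so the curvature \eqref{E:curv} is parallel.

(b) Take $u=x=y$ with $|y|=1$, and write $A=A_y$. Since $Ay=0$, we have $\Theta_T(y)y=-2y$. Therefore
\[
 (\Theta(y)\s)(y,\cdot)=\Theta_N(y)A+2A-A\,\Theta_T(y)=2A-2AA^*A .
\]
Now \eqref{E:boch}, \eqref{E:ein} and the Cauchy--Schwarz inequality give
\[
 \sum_j|(\nabla_y\s)(y,e_j)|^2=2m-2\,\ttr(A^*A)^2\le 2m-\frac{2m^2}{\trank A}.
\]
Both assertions follow, because $\nabla\s$ is totally symmetric by the Codazzi equation.
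\end{proof}

\subsection{Kernels}\label{S:ker}

We recall Calabi's rigidity argument \cite{Ca} in its indefinite form \cite{Um}. Given $x\in M$, the \emph{normalized kernel}
\[
 K(z,w)=\frac{h(z,w)\,h(x,x)}{h(z,x)\,h(x,w)}
\]
depends only on the germ of $\w$ at $x$. Indeed, $-\log K(z,z)$ is the unique K\"ahler potential whose Taylor series has no purely holomorphic or antiholomorphic terms.

A Hermitian kernel of finite rank can be written as $\sum_j\pm f_j(z)\overline{f_j(w)}$ with linearly independent holomorphic $f_j$. The kernel determines the span of the $f_j$ and the Hermitian form on its dual. So the numbers of positive and negative squares are invariants, and $(f_j)$ is unique up to a pseudo-unitary transformation.

If $M$ is space-like, then its linear span contains $\cT_x$, whose orthogonal complement is positive definite. The span is therefore nondegenerate, with $n$ negative squares. We may replace $V$ by this span, and then say that $M$ is \emph{full}. In particular,
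\begin{equation}\label{E:neg}
 \hbox{$K$ has finite rank and exactly $n$ negative squares,}
\end{equation}
and $K$ determines a full $M$ near $x$ up to the action of $\mathrm U(V,h)$.

\section{The symmetric examples}

\subsection{Definition}

Let $\Omega\subset\bC^n$ be an irreducible bounded symmetric domain of rank $r$ and genus $\gamma$, in its circled realization. Let $\Delta(z,w)$ be its generic norm. We use the following facts \cite{FK}.
\begin{itemize}
\item[(i)] The Bergman kernel is a constant multiple of $\Delta^{-\gamma}$.
\item[(ii)] We have $\Delta=\sum_{j=0}^r(-1)^j\Delta_j$, where $\Delta_0=1$ and $\Delta_j$ is a positive semidefinite polynomial kernel of bidegree $(j,j)$. Moreover, $\Delta_1$ is an inner product.
\item[(iii)] On a maximal polydisc $\Delta$ restricts to $\prod_{j=1}^r(1-z_j\bar w_j)$.
\end{itemize}
For the ball $\bB^n$ we have $\Delta=1-\la z,w\ra$. Consider the following domains and kernels.
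\begin{equation}\label{E:list}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
 \Omega & K & n & p & m\\ \hline
 \bB^n & \Delta & n & 0 & 0\\
 \bB^n & \Delta^2 & n & n(n+1)/2 & (n+1)/2\\
 \bB^q\times\bB^q & \Delta\otimes\Delta & 2q & q^2 & q\\
 \mathrm{IV}_n,\ n\ge3 & \Delta & n & 1 & 1\\
 \mathrm{I}_{2,q},\ q\ge3 & \Delta & 2q & q(q-1)/2 & q-1\\
 \mathrm{SO}^*(10)/\mathrm U(5) & \Delta & 10 & 5 & 3\\
 E_{6(-14)}/\mathrm{Spin}(10)\mathrm U(1) & \Delta & 16 & 10 & 5
\end{array}
\end{equation}
The last four rows are the irreducible domains of rank two. By (ii), each of these kernels has the form
\[
 K(z,w)=1-\la z,w\ra+\la\phi(z),\phi(w)\ra,
\]
where $\phi:\bC^n\to\bC^p$ is quadratic with linearly independent components. The \emph{standard embedding} $\Omega\hookrightarrow\CH^{n+p}_p$ is $z\mapsto[1:z:\phi(z)]$. By (i), it is space-like and Einstein, with the stated value of $m$. The Zariski closure of its image is the compact dual $\check\Omega$. Since $K(z,z)$ vanishes on $\del\Omega$, the image is a connected component of $\check\Omega\cap\CH^{n+p}_p$.

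We can now state Main Theorem \ref{MT:1} precisely.

\begin{theorem}\label{T:1}
Let $M\subset\CH^{n+p}_p$ be a full, space-like, Einstein complex submanifold of dimension $n\ge1$. Then some element of $\mathrm U(V,h)$ maps $M$ onto an open subset of the standard embedding of one of the domains in \eqref{E:list}.
\end{theorem}

\noindent The proof occupies \S\ref{S:proof}.

\subsection{Recognition by holonomy}

\begin{proposition}\label{P:rec}
Theorem \ref{T:1} holds if some nonempty connected open subset of $M$ is locally symmetric or has reducible restricted holonomy.
\end{proposition}

\begin{proof}
It suffices to show that the normalized kernel at some point appears in \eqref{E:list}. By \S\ref{S:ker}, an open subset of $M$ is then congruent to an open subset of $\Omega$. By analytic continuation all of $M$ is carried into $\check\Omega\cap\CH^{n+p}_p$, and hence into $\Omega$. Note that $\tRic<0$ by Lemma \ref{L:boch}(a).

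Suppose that the holonomy is reducible. There is no flat de Rham factor, so $M$ is locally a K\"ahler product $M_1\times M_2$, with dimensions $n_1,n_2>0$. Then $K=K_1\otimes K_2$. The kernel $K_j$ is a restriction of $K$, so it has finite rank. It has $a_j\ge1$ positive squares and $b_j\ge n_j$ negative squares. By \eqref{E:neg},
\[
 n_1+n_2=a_1b_2+a_2b_1 .
\]
This forces $a_j=1$ and $b_j=n_j$. So $K_j=1-\la z,w\ra$ in suitable coordinates. The Einstein condition then gives $n_1=n_2$.

Otherwise $M$ is locally an irreducible bounded symmetric domain, and $K=\Delta^\nu$ with $\nu>0$. By (iii) and the finiteness of the rank, $\nu$ is an integer. Write $K=\sum_j K^{(j)}$, with $K^{(j)}$ of bidegree $(j,j)$. The numbers of negative squares of the summands add, and $K^{(1)}$ already has $n$ of them. If $r\nu\ge3$, then (iii) shows that $K^{(3)}(z,z)$ takes negative values, which contradicts \eqref{E:neg}. So $r\nu\le2$, and $K$ appears in \eqref{E:list}.
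\end{proof}

\section{Proof of Theorem \ref{T:1} (Main Theorem \ref{MT:1})}\label{S:proof}

By Lemma \ref{L:boch}(a) and Proposition \ref{P:rec}, we may assume that
\begin{equation}\label{E:range}
 0<m<(n+1)/2,
\end{equation}
and we may shrink $M$ whenever it is convenient.

\subsection{Algebraicity}\label{S:alg}

Let $\mathrm{Fl}$ be the variety of flags $\cL\subset\cT\subset V$ of dimensions $1$ and $n+1$. Regard $M$ as a submanifold of $\mathrm{Fl}$, and let $W$ be its Zariski closure. The variety $W$ is irreducible, and every nonempty open subset of $M$ is Zariski dense in it.

Given local frames $f$ of $\cL$ and $\Lambda$ of $\det\cT$ on $\mathrm{Fl}$, set
\[
 D(z,w)=h(\Lambda(z),\Lambda(w)),\qquad \Phi(z,w)=\log D(z,w)-m\log h(z,w).
\]
Here $h$ also denotes the induced form on $\bigwedge^{n+1}V$, so that $D$ is a Gram determinant. Only derivatives of $\Phi$ will be used. The mixed derivative $\del_z\dbar_w\Phi$ does not depend on the frames.

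\begin{lemma}\label{L:split}
The form $\del_z\dbar_w\Phi$ vanishes on $W\times\overline W$.
\end{lemma}

\begin{proof}
In local coordinates on $M$, take $\Lambda=f\wedge\del_1f\wedge\cdots\wedge\del_nf$. The determinant of the metric is $(-1)^nD/h^{n+1}$. So the Einstein equation reads $\del\dbar\,\Phi(z,z)=0$. By polarization, $\del_z\dbar_w\Phi=0$ on $M\times\overline M$ near a point $(x,x)$.

Fix $w\in M$ near $x$, and $\eta\in T_wM$. Then $z\mapsto\dbar_\eta\Phi(z,w)$ is a rational function on $\mathrm{Fl}$, regular near $x$. It is constant on $M$ near $x$, and so it is constant on $W$.

Next fix a smooth point $z\in W$ near $x$, and $\xi\in T_zW$. Then $w\mapsto\del_\xi\Phi(z,w)$ is the conjugate of a rational function, regular near $x$. By the previous paragraph it is constant on $M$ near $x$. So it too is constant on $W$.
\end{proof}

Choose a point $x\in M$ that is smooth on $W$. On a smooth affine neighborhood $W^\circ\subset W$ of $x$, choose regular frames so that $h(\cdot,x)$ and $D(\cdot,x)$ are constant. Lemma \ref{L:split} then gives
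\begin{equation}\label{E:Dh}
 \frac{dD}{D}=m\,\frac{dh}{h},\quad\hbox{and hence}\quad \mathrm{div}\,D=m\,\mathrm{div}\,h,\qquad\hbox{on } W^\circ\times\overline{W^\circ}.
\end{equation}
This persists when $W^\circ$ is replaced by a smaller Zariski open set.

\begin{lemma}\label{L:m1}
We have $m\ge1$.
\end{lemma}

\begin{proof}
The inclusion $\cT\subset\cL+df(TW)$ holds along $M$, and therefore generically on $W$. After shrinking $W^\circ$, there are regular vector fields $\xi_j$ on $W^\circ$ such that $f,\xi_1f,\ldots,\xi_nf$ is a frame of $\cT$.

The function $h(z,w)$ has a zero on $W^\circ\times\overline{W^\circ}$. Otherwise it would be a product of a function of $z$ and a function of $\bar w$, by Rosenlicht's lemma on units of a product variety. That would give $\w=0$.

Let $c\ge1$ be the multiplicity of a component of $\mathrm{div}\,h$. Then $D$ has multiplicity $mc$ along it. If $c=1$, then $m$ is a positive integer. Suppose that $c\ge2$. In the Gram matrix of the frame above, the corner entry vanishes to order $c$. The other entries of the first row and column vanish to order at least $c-1$. So $mc\ge\min\{c,2c-2\}=c$.
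\end{proof}

\begin{proposition}\label{P:alg}
We have $\dim W=n$. Hence the Zariski closure $X\subset\bP V$ of $M$ has dimension $n$.
\end{proposition}

\begin{proof}
Let $x\in M\cap W^\circ$, and write $V=\cL_x\oplus T'\oplus\cN_x$ with $T'=\cT_x\cap\cL_x^\perp$. A vector $\xi\in T_xW\subset T_x\mathrm{Fl}$ has components
\[
 \alpha:\cL_x\to T',\qquad \beta:\cL_x\to\cN_x,\qquad \delta:T'\to\cN_x .
\]
It suffices to show that $\alpha=0$ implies $\xi=0$. With respect to the positive definite norms, Lemma \ref{L:split} says that
\[
 0=\del_\xi\dbar_\xi\Phi=(|\beta|^2-|\delta|^2)-m(|\beta|^2-|\alpha|^2).
\]
Suppose that $\alpha=0$. Since $m\ge1$, we get $\delta=0$.

Write $M$ as a graph $f(u)=e_0+u+\phi(u)$. Here $e_0\in\cL_x$ is a unit vector, $u\in T'$, and $\phi(u)\in\cN_x$ vanishes to order two. Let $e_1,\ldots,e_n$ be an orthogonal basis of $T'$. Then $\cT_u$ has the basis
\[
 e_0+\phi-\textstyle\sum_ju_j\del_j\phi,\qquad e_j+\del_j\phi\quad(1\le j\le n).
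\]
Put $b=\beta(e_0)$. We may choose the frames at $x$ so that $\del_\xi f=b$ and $\del_\xi\Lambda=b\wedge e_1\wedge\cdots\wedge e_n$. Then
\[
 \del_\xi\Phi(x,u)=h\big(b,\ (1-m)\phi-\textstyle\sum_ju_j\del_j\phi\big).
\]
By Lemma \ref{L:split} this is independent of $u$, so it is zero. Thus $(1-m-k)\,h(b,\phi_k)=0$ for each homogeneous component $\phi_k$ of $\phi$, $k\ge2$. It follows that $b$ is orthogonal to every $f(u)$. Since $M$ is full, $b=0$.
\end{proof}

So $W$ is the closure of the graph of the Gauss map of $X$. After shrinking, we identify $W^\circ$ with a smooth Zariski open set $X^\circ\subset X$, and assume that $M\subset X^\circ$. By \eqref{E:ein} and $m>0$, the map $u\mapsto\s(u,\cdot)$ is injective along $M$. This is a Zariski open condition, so we may also assume that
\begin{equation}\label{E:gauss}
 \s(u,\cdot)\ne0\quad\hbox{for all nonzero } u\in TX^\circ .
\end{equation}

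\subsection{A real boundary}

Let $U$ be the connected component of $\{z\in X^\circ\mid h(z,z)>0\}$ that contains $M$. By \eqref{E:Dh}, the function $D(z,z)$ is a nonzero constant multiple of $h(z,z)^m$ on $U$. So $\cT$ has signature $(1,n)$ throughout $U$. Consequently $U$ is space-like and Einstein, with the same constant $m$.

\begin{lemma}\label{L:bdry}
There is an open subset of $X^\circ$ on which $\rho(z)=h(z,z)$ has nonvanishing differential, $\Sigma=\{\rho=0\}$ is nonempty, and $\{\rho>0\}\subset U$.
\end{lemma}

\begin{proof}
The boundary $\del U$ of $U$ in $X^\circ$ is a semi-algebraic subset of $\{h(z,z)=0\}$. Suppose that its real dimension is at most $2n-2$. Then $X^\circ\setminus\del U$ is connected, so it equals $U$. Thus $X\setminus U$ has real dimension at most $2n-2$, and a general linear curve section of $X$ meets it in a finite set. So $U$ contains a smooth quasi-projective curve $C$.

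Over $C$ the filtration $\cL\subset\cT\subset V$ is a VHS with trivial monodromy. The theorem of the fixed part \cite[Theorem 7.22]{Sc} states that the Hodge components of a global flat section of a polarized VHS over a quasi-projective base are flat. We apply it to the real VHS on $V\oplus\overline V$, with the rational structure given by an orthonormal basis of $V$. It shows that $\cL$ is constant on $C\subset\bP V$, which is absurd.

So $\del U$ has dimension $2n-1$. Near a general point of its top-dimensional part, there is a real analytic function $\rho$ with $d\rho\ne0$ that vanishes at the point, such that $\{\rho>0\}\subset U$ and $h(z,z)=\rho^c$ for an integer $c\ge1$. The metric is
\[
 c\,\big(\rho^{-2}\del_j\rho\,\dbar_k\rho-\rho^{-1}\del_j\dbar_k\rho\big),
\]
so its determinant is $O(\rho^{-n-1})$. This determinant is also comparable to $|D|/h^{n+1}$, and hence to $\rho^{c(m-n-1)}$. Therefore $c(n+1-m)\le n+1$. By \eqref{E:range}, $c=1$.
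\end{proof}

\subsection{The radical at the boundary}\label{S:rad}

For $z\in\Sigma$, let $R_z=\cT_z\cap\cN_z$. This is the radical of both $\cT_z$ and $\cN_z$. Shrink $\Sigma$ so that $\dim R_z$ is constant, and fix any $x\in\Sigma$. By continuity from $U$, the space $\cN_x$ is positive semidefinite, and $\cT_x$ has at most one positive square.

Since $\del_a\rho=h(\del_af,f)$ is nonzero for some $a$, we have $f(x)\notin R_x$. Near $x$, choose a holomorphic subbundle $\cE\subset\cT$ such that $\cL\subset\cE$ and $\cT_x=\cE_x\oplus R_x$. The fibre $\cE_x$ is nondegenerate and contains the null vector $f(x)$. So it has exactly one positive square, and
\begin{equation}\label{E:semi}
 \hbox{$\cE_x\cap\cL_x^\perp$ is negative semidefinite, with radical $\cL_x$.}
\end{equation}
The real analytic bundle $\cR=\cT\cap\cE^\perp$ has fibre $R_z$ at $z\in\Sigma$, and is negative definite where $\rho>0$. Hence
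\begin{equation}\label{E:G}
 h|_\cR=-\rho\,G,
\end{equation}
where $G$ is a real analytic Hermitian form that is positive semidefinite on $\{\rho\ge0\}$.

Given $\kappa\in R_x$, choose a holomorphic section $s$ of $\cT$ with $s(x)=\kappa$, depending linearly on $\kappa$. Decompose it as
\[
 s=s'+\tk,\qquad s'\in\cE,\quad\tk\in\cR .
\]
Note that $s'(x)=0$. For $a\in T_xX$, define
\[
 \e_a=\del_a\tk(x),\qquad u_a=\dbar_as'(x)=-\dbar_a\tk(x).
\]
Both $\del_as'(x)$ and $u_a$ lie in $\cE_x$, because $s'(x)=0$. Apply $\del_a$ to $h(\tk,e)=0$, with $e$ a holomorphic section of $\cE$, and apply $\dbar_a$ to $h(\tk,f)=0$. Since $\kappa\perp\cT_x$, we find that
\begin{equation}\label{E:where}
 \e_a\in\cE_x^\perp,\qquad u_a\in\cE_x\cap\cL_x^\perp .
\end{equation}
Differentiating \eqref{E:G} once gives
\begin{equation}\label{E:d1}
 h(\e_a,\kappa')=-(\del_a\rho)\,G(\kappa,\kappa')\quad\hbox{for all }\kappa'\in R_x .
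\end{equation}
Next, $h(\tk,\tk)=h(s,s)-h(s',s')$, and $\del_as(x)=\del_as'(x)+\e_a$ is an orthogonal decomposition. So differentiating \eqref{E:G} twice gives
\begin{equation}\label{E:d2}
 h(\e_a,\e_a)-h(u_a,u_a)=-\del_a\dbar_a\big(\rho\,G(\tk,\tk)\big)(x).
\end{equation}
The term $-h(u_a,u_a)$ is nonnegative, by \eqref{E:semi} and \eqref{E:where}. If the right-hand side of \eqref{E:d1} vanishes for all $\kappa'$, then $\e_a\in\cN_x$, and the term $h(\e_a,\e_a)$ is nonnegative as well.

\begin{claim}\label{cl:G}
The form $G$ is positive definite on $R_x$, and $\dim R_x=m$. In particular, $m$ is an integer and $2m\le n$.
\end{claim}

\begin{proof}
Suppose that $\kappa\ne0$ and $G(\kappa,\kappa)=0$. Then $G(\kappa,\cdot)=0$, so $\e_a\in\cN_x$ for every $a$. The function $g=G(\tk,\tk)$ is nonnegative on $\{\rho\ge0\}$ and vanishes at $x$. So $dg=C\,d\rho$ at $x$, with $C\ge0$. The right-hand side of \eqref{E:d2} is then $-2C|\del_a\rho|^2\le0$. It follows that $\e_a$ is a null vector of $\cN_x$, so that $\e_a\in R_x\subset\cT_x$. By \eqref{E:sig}, $\s(a,\kappa)=0$ for all $a$. Since $\kappa\notin\cL_x$, this contradicts \eqref{E:gauss}.

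Now \eqref{E:G} shows that $D(z,z)$ vanishes to order $\dim R_x$ along $\Sigma$. By \eqref{E:Dh} this order is $m$. The inequality $2m\le n$ follows from \eqref{E:range}.
\end{proof}

Suppose that $\del_a\rho=0$. Since $\del_a\dbar_a\rho=h(\del_af,\del_af)$, the identities \eqref{E:d1} and \eqref{E:d2} yield
\begin{equation}\label{E:key}
 \e_a\in\cN_x,\qquad h(\e_a,\e_a)-h(u_a,u_a)=-h(\del_af,\del_af)\,G(\kappa,\kappa).
\end{equation}

\begin{claim}\label{cl:RR}
We have $\s(R_x,R_x)=0$.
\end{claim}

\begin{proof}
If $\del_af\in R_x+\cL_x$, then $\del_a\rho=0$ and $h(\del_af,\del_af)=0$. By \eqref{E:key}, $\e_a$ is a null vector of $\cN_x$. So $\e_a\in\cT_x$, and $\s(a,\kappa)=0$.
\end{proof}

The next claim is obtained by taking the limit of \eqref{E:ein} at $x$.

\begin{claim}\label{cl:rank}
Let $0\ne\kappa\in R_x$. The vectors $u_a$ with $\del_a\rho=0$ span a subspace of dimension at least $n-2m$ in $\cE_x/\cL_x$.
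\end{claim}

\begin{proof}
Normalize $G(\kappa,\kappa)=1$, and set $r=n-m-1=\trank\cE-2$. Near $x$, choose a smooth section $e_0$ of $\cE$ with $h(e_0,f)=1$. The span of $f$ and $e_0$ has signature $(1,1)$. Choose a smooth frame $e_1,\ldots,e_r$ of its orthogonal complement in $\cE$, with $h(e_j,e_k)=-\delta_{jk}$. Let $a_0,\ldots,a_r$ and $y$ be the vector fields represented by $e_0,\ldots,e_r$ and $\tk$. At $x$ we have $\del_{a_0}\rho=1$, and $\del_{a_j}\rho=0$ for $j\ge1$. Write $\e_j$ and $u_j$ for $\e_{a_j}$ and $u_{a_j}$.

On $\{\rho>0\}$, the tangent vectors represented by $e,e'\in\cT$ have inner product
\[
 -\rho^{-1}h(e,e')+\rho^{-2}h(e,f)\,h(f,e').
\]
So the $a_j$ are mutually orthogonal. As $z\to x$ in $\{\rho>0\}$, we have
\[
 \rho^2|a_0|^2\to1,\qquad \rho\,|a_j|^2=1\ \ (j\ge1),\qquad |y|^2=G(\tk,\tk)\to1 .
\]
Since $\cN_z$ is positive definite, \eqref{E:sig} and the Cauchy--Schwarz inequality give
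\begin{equation}\label{E:cs}
 |\s(a_j,y)|^2\ \ge\ \frac{|h(\del_{a_j}\tk,\nu)|^2}{\rho\,h(\nu,\nu)}\qquad\hbox{for all }\ 0\ne\nu\in\cN_z .
\end{equation}

Let $j\ge1$. If $h(\e_j,\e_j)>0$, apply \eqref{E:cs} to a smooth section $\nu$ of $\cN$ with $\nu(x)=\e_j$. This gives
\[
 \liminf_{z\to x}\ |\s(a_j,y)|^2/|a_j|^2\ \ge\ h(\e_j,\e_j),
\]
and the inequality is trivial when $h(\e_j,\e_j)=0$.

For $j=0$, take a smooth section $\nu$ of $\cN$ that equals $\tk$ on $\Sigma$. Then $h(\nu,\nu)$ vanishes on $\Sigma$. By \eqref{E:d1}, we have $h(\del_{a_0}s,\kappa)=h(\e_0,\kappa)=-1$ at $x$. Differentiating $h(s,\nu)=0$ therefore gives
\[
 h(\kappa,\dbar_{a_0}\nu)=1,\qquad h(\kappa,\del_{a_0}\nu)=0
\]
at $x$. So $\del_{a_0}h(\nu,\nu)=1$ at $x$, and $h(\nu,\nu)/\rho\to1$. Now \eqref{E:cs} gives
\[
 \liminf_{z\to x}\ |\s(a_0,y)|^2/|a_0|^2\ \ge\ 1 .
\]

By \eqref{E:ein}, we have $\sum_{j=0}^r|\s(a_j,y)|^2/|a_j|^2\le m|y|^2$. In the limit we obtain $\sum_{j\ge1}h(\e_j,\e_j)\le m-1$. Then \eqref{E:key} yields
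\[
 -\sum_{j=1}^rh(u_j,u_j)\ \ge\ r-(m-1)\ =\ n-2m .
\]
Consider the conjugate-linear map $\bC^r\to(\cE_x\cap\cL_x^\perp)/\cL_x$ that sends $(c_j)$ to $\sum_j\bar c_ju_j$. The target carries the inner product $-h$. By \eqref{E:key} the singular values of this map are at most one. We have just shown that their squares sum to at least $n-2m$. So its rank is at least $n-2m$.
\end{proof}

\subsection{The base locus}

\begin{proposition}\label{P:base}
For every $z\in X^\circ$ we have $\dim B_z\ge n-m$.
\end{proposition}

\begin{proof}
The locus where the inequality holds is Zariski closed, and the real hypersurface $\Sigma$ is Zariski dense. So it suffices to treat the point $x\in\Sigma$ of \S\ref{S:rad}.

For $z,w$ near $x$, let $\tk(z,w)$ be the component of $s(z)$ in the second summand of
\[
 \cT_z=\cE_z\oplus(\cT_z\cap\cE_w^\perp).
\]
It is holomorphic in $(z,\bar w)$ and linear in $\kappa$, and $\tk(z,z)=\tk(z)$. Claim \ref{cl:RR} holds at every point of $\Sigma$. So the real analytic function $\s_z(\tk(z),\tk(z))$ is divisible by $\rho=h(z,z)$. Polarizing, we see that
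\[
 \s_z\big(\tk(z,w),\tk(z,w)\big)=0\quad\hbox{whenever}\quad h(z,w)=0 .
\]

Put $z=x$. Near $x$, the set $Q=\{w\mid h(x,w)=0\}$ is a smooth complex hypersurface through $x$, and $T_xQ=\{a\mid\del_a\rho=0\}$. We obtain a holomorphic map
\[
 R_x\times\overline Q\ \to\ B_x\subset\cT_x/\cL_x,\qquad(\kappa,w)\mapsto\tk(x,w).
\]
The image of its differential at $(\kappa,x)$ is spanned by $R_x$ and the vectors $\dbar_a\tk(x)=-u_a$, $a\in T_xQ$. Recall that $\cT_x/\cL_x=R_x\oplus\cE_x/\cL_x$. By Claims \ref{cl:G} and \ref{cl:rank}, the differential has rank at least $m+(n-2m)=n-m$ when $\kappa\ne0$.
\end{proof}

\subsection{Holonomy}

By Proposition \ref{P:base}, the algebraic set $\bigcup_zB_z\subset TX^\circ$ has an irreducible component $Z$ that dominates $X^\circ$ and has dimension at least $2n-m$. It is a closed cone, so it surjects onto $X^\circ$. Every fibre $Z_z$ has dimension at least $n-m\ge1$ at each of its points. Let $Z'$ be the set of nonzero vectors of $Z$ that lie over $M$.

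\begin{claim}\label{cl:par}
The set $Z'$ is invariant under parallel transport on $M$.
\end{claim}

\begin{proof}
Let $y\in Z'$ lie over $z$. The Zariski tangent space of $Z_z$ at $y$ is contained in $\ker A_y$, so $\trank A_y\le m$. By Lemma \ref{L:boch}(b), we have $\trank A_y=m$ and $(\nabla_u\s)(y,y)=0$ for all $u$.

Consider the holomorphic section $q(v)=\s(v,v)$ of the pull-back of $N$ to $TM$. Its differential at the zero $y$ equals $2A_y$ on the vertical space. On the horizontal space it is $u\mapsto(\nabla_u\s)(y,y)$, which is zero. So $dq_y$ has rank $m$, and its kernel contains the horizontal space.

Choose $m$ components of $q$ with independent differentials at $y$. Near $y$ they cut out a manifold of dimension $2n-m$, with tangent space $\ker dq_y$. This manifold contains the germ of $Z$, and so coincides with it. Thus $Z'$ is a closed submanifold of $TM\setminus0$ whose tangent spaces contain the horizontal spaces. The claim follows.
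\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Claim \ref{cl:par}, the holonomy group of $M$ at $z$ preserves the cone $Z_z$. This cone is nonzero. It is a proper subset of $T_zM$, because $\s_z\ne0$. So the holonomy group is not transitive on the unit sphere.

The Berger--Simons theorem \cite[Theorem 9]{Si} states that a Riemannian manifold whose restricted holonomy group is irreducible, and is not transitive on the unit sphere, is locally symmetric. Completeness is not required. Hence $M$ has reducible restricted holonomy or is locally symmetric, and Proposition \ref{P:rec} completes the proof.
\end{proof}

\section{Main Theorem \ref{MT:2}}

\subsection{Precise statement}

\begin{theorem}\label{T:2}
There is a local complex VHS of weight three and CY type, over a base of dimension five, whose Weil--Petersson metric is Einstein and not locally symmetric. The same metric is the Weil--Petersson metric of a local real VHS of CY type of any given weight $w\ge5$.
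\end{theorem}

\subsection{A Siegel domain}

The metric lives on one of Piatetski-Shapiro's homogeneous domains \cite{PS}. Let
\[
 \mathcal S=\{(Z,u)\in\tSym^2\bC^2\times\bC^2\mid Y>0\},\qquad Y=\tIm Z-\tRe(uu^*).
\]
Set $P=\det Y$ and $\w_0=-i\del\dbar\log P$.

\begin{lemma}\label{L:siegel}
The form $\w_0$ is K\"ahler and satisfies $\tRic=-4\w_0$. It is not locally symmetric on any nonempty open set.
\end{lemma}

\begin{proof}
As a Siegel domain of the second kind, $\mathcal S$ is biholomorphic to a bounded domain. Given a real symmetric matrix $C$ and $b\in\bC^2$, the map
\[
 (Z,u)\mapsto\big(Z+C+i(ub^*+\bar b\,u^t)+i\,\tRe(bb^*),\ u+b\big)
\]
preserves $Y$ and has Jacobian one. Given $g\in\mathrm{GL}_2(\bR)$, the map $(Z,u)\mapsto(gZg^t,gu)$ multiplies $P$ by $(\det g)^2$ and has Jacobian $(\det g)^4$. These maps generate a transitive group. So the Bergman kernel on the diagonal is a constant multiple of $P^{-4}$, and $4\w_0$ is the Bergman metric. By homogeneity, $\tRic=-4\w_0$.

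Suppose that $\w_0$ is locally symmetric near some point. Its normalized kernel there is a product $\prod_j\Delta_{\Omega_j}^{\gamma_j/4}$, where the $\Omega_j$ are irreducible bounded symmetric domains with generic norms $\Delta_{\Omega_j}$ and genera $\gamma_j$. This kernel has finite rank, because $P$ is a polynomial. Restricting to discs shows that each $\gamma_j$ is divisible by four.

The irreducible domains of dimension at most five are the balls $\bB^d$, of genus $d+1$, and the domains $\mathrm{IV}_d$, $3\le d\le5$, of genus $d$. So each $\Omega_j$ is $\bB^3$ or $\mathrm{IV}_4$. No product of these has dimension five.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}

For a positive integer $k$, write $P^k=h(f,f)$. Here $f$ is a polynomial map whose image spans a nondegenerate Hermitian space $(V,h)$. The induced metric is $k\w_0$. So $[f]$ is an immersion on $\mathcal S$, and $\cT$ has signature $(1,5)$.

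Fix $x\in\mathcal S$, and identify the normal space at $x$ with $\cT_x^\perp$. The Gauss equation holds whatever the signature of $\cT_x^\perp$. For $t\in\tSym^2T_x\mathcal S$ it reads
\[
 h(\s(t),\s(t))/h(f,f)=2|t|^2+\la\mathsf Rt,t\ra,
\]
where the norm and the curvature operator $\mathsf R$ are those of $k\w_0$. The eigenvalues of $\mathsf R$ are $O(1/k)$. Fix $k$ so large that the right-hand side is positive definite. Then $\s_x$ is injective, and its image $I\subset\cT_x^\perp$ is positive definite. In particular, $f$ and its derivatives of order at most two span a holomorphic bundle $\cT^{(2)}$ near $x$.

Choose $J$ so that $I\oplus J$ is a maximal positive definite subspace of $\cT_x^\perp$. Near $x$, set
\[
 \cF^3=\cL,\qquad\cF^2=\cT,\qquad\cF^1=\cT^{(2)}\oplus J,\qquad\cF^0=V .
\]
This filtration is holomorphic and horizontal. Its graded pieces are definite, with signs $+,-,+,-$, at $x$ and hence near $x$. So it is a complex VHS of weight three and CY type. Its Weil--Petersson form is $k\w_0$, and Lemma \ref{L:siegel} gives the first assertion.

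Given $w\ge5$, assign the four graded pieces the Hodge types $(w-j,j)$, $0\le j\le3$. Then $V\oplus\overline V$ carries a real polarized VHS of weight $w$. The summand $\overline V$ has types $(j,w-j)$ with $j\le3<w-1$, so it does not contribute to $\cF^{w-1}$. This VHS is therefore of CY type, and its Weil--Petersson form is again $k\w_0$. \qed

\end{document}
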